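\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the limit theorems for\\ chordal graphs with bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Castellv\'i and Stufler that random $k$-connected chordal graphs with bounded tree-width converge to the Brownian tree. The proof compares graph distances directly with a walk that has exchangeable steps. The same setup yields their quenched local limit and their tail bound for the diameter.

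\medskip
\noindent\textbf{MSC classes:} 60C05, 05C80.
\end{abstract}

\section{Introduction}

A graph is \emph{chordal} if it has no induced cycle on four or more vertices. Such a graph has \emph{tree-width} at most $t$ exactly when its cliques have at most $t+1$ vertices. We call a graph \emph{$k$-connected} if it has $k$ or more vertices and stays connected whenever fewer than $k$ of them are deleted. Wormald~\cite{W85} counted chordal graphs by cutting a $k$-connected one along its separating $k$-cliques into $(k+1)$-connected pieces. Castellv\'i, Drmota, Noy and Requil\'e~\cite{CDNR} used this decomposition for the asymptotic enumeration under a bound on the tree-width.

Fix integers $1\le k\le t$. For $n\ge k$, let $\G_{t,k,n}$ be the set of $k$-connected chordal graphs on $\{1,\dots,n\}$ with tree-width at most $t$, and let $\mG_{t,k,n}$ be a uniform element of this set. We equip it with the graph distance $d_{\mG_{t,k,n}}$ and the uniform measure $\mu_{\mG_{t,k,n}}$ on its vertices. (As in the proofs of~\cite{CS}, we exclude $k=0$, where the graph may be disconnected.)

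The following three theorems are due to Castellv\'i and Stufler~\cite{CS}. The main one identifies the global shape of the graph as Aldous' Brownian tree~\cite{A93}.

\begin{theorem}\label{te:scaling}
For some constant $\kappa_{t,k}>0$,
\[
\bigl(\mG_{t,k,n},\,\kappa_{t,k}n^{-1/2}d_{\mG_{t,k,n}},\,\mu_{\mG_{t,k,n}}\bigr)\convd(\mathscr{T}_e,d_{\mathscr{T}_e},\mu_{\mathscr{T}_e})
\]
with respect to the Gromov--Hausdorff--Prokhorov distance.
\end{theorem}

The second describes the neighbourhood of a typical vertex.

\begin{theorem}\label{te:local}
There is a random infinite rooted chordal graph $\hat{\mG}_{t,k}$ such that, for a uniform vertex $x_n$ of $\mG_{t,k,n}$, we have in the local topology
\[
(\mG_{t,k,n},x_n)\convd\hat{\mG}_{t,k}
\quad\text{and}\quad
\mathfrak{L}\bigl((\mG_{t,k,n},x_n)\mid\mG_{t,k,n}\bigr)\convp\mathfrak{L}(\hat{\mG}_{t,k}).
\]
\end{theorem}

The third gives sub-Gaussian tails for the diameter.

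\begin{theorem}\label{te:tail}
There are $C,c>0$ such that $\PP(\operatorname{diam}\mG_{t,k,n}\ge x)\le C\exp(-cx^2/n)$ for all $n\ge k$ and $x>0$.
\end{theorem}

The proof of Theorem~\ref{te:scaling} in~\cite{CS} encodes a clique-rooted graph by a decorated two-type tree. It estimates the degree profile of that tree, applies the theorem of Broutin and Marckert~\cite{BM} on trees with prescribed degrees, and couples the uniform measures on the two types. Large deviations for Markov additive processes~\cite{INN} then relate distances in the graph to distances in the tree, and a central limit theorem for clique counts removes the root. The tree limit has since been extended to multitype trees~\cite{ABST}, again by way of~\cite{BM}. The cases $k=1$ and $k=t$ go back to~\cite{PSW} and~\cite{DJS}.

We keep the encoding by decorated trees, and replace the rest by three observations.
\begin{enumerate}
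\item Weighting a tree by the reciprocal of its number of nodes gives the unrooted graph exactly. After a random rotation, the steps of the \L{}ukasiewicz path of this tree are exchangeable.
\item A separating clique has diameter at most one, so distances along a branch are additive up to an error of one at each cut. Subadditivity therefore suffices, and no Markov chain is needed.
\item One exponential first moment compares graph distances with the \L{}ukasiewicz path, at all nodes at once. The metric of the tree, and even its height, never enter.
\end{enumerate}
In particular, we use no limit theorem or height bound for random trees. Brownian motion enters only through the two classical facts in Section~\ref{sec:perm}. The required enumerative estimates follow from the singularity analysis in~\cite{CDNR}, but Appendix~\ref{app} proves them directly. Thus the only result we take from the enumeration of chordal graphs is the decomposition itself. The proof of Theorem~\ref{te:scaling} does not use Section~\ref{sec:local}.

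Several of the ideas are borrowed. Marckert and Mokkadem~\cite{MM} showed that heights in a conditioned tree are nearly proportional to its \L{}ukasiewicz path, and Lemma~\ref{le:compare} is a version of this for the graph distance. Exchangeability and the Vervaat transform are applied to \L{}ukasiewicz paths in~\cite{BM}. Size-biasing along a branch~\cite{LPP} is used for graph distances in~\cite{PSW,DJS,CS}. The block argument in Lemma~\ref{le:compare} is standard in first-passage percolation and for branching random walks. Section~\ref{sec:local} follows Aldous' idea of counting fringe subtrees~\cite{A91}.

\subsection*{Notation}

Limits are taken as $n\to\infty$, and $\mathfrak{L}(X)$ is the law of $X$. We write $o_p(a_n)$ and $O_p(a_n)$ for random variables whose ratio to $a_n$ tends to zero in probability or is tight, respectively. The constants $C,c>0$ may depend on $t$ and $k$ and may change from line to line. Graphs have \emph{vertices} and trees have \emph{nodes}. Every node counts as its own ancestor and descendant. The number of vertices of a graph $G$ is $|G|$, and its number of $j$-cliques is $n_j(G)$.

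\section{Background}

\subsection{Local convergence}

Let $U_r(G,x)$ be the subgraph induced by the ball of radius $r$ around $x$, rooted at $x$ and taken up to isomorphism. The second convergence in Theorem~\ref{te:local} means that, for every $r\ge0$ and every finite rooted graph $H$, the proportion of vertices $x$ with $U_r(\mG_{t,k,n},x)=H$ tends in probability to $\PP(U_r(\hat{\mG}_{t,k})=H)$. Taking expectations gives the first convergence.

\subsection{Global convergence}

A continuous function $f\colon[0,1]\to\mathbb{R}$ defines the pseudo-metric
\[
d_f(s,s')=f(s)+f(s')-2\min_{[s\wedge s',\,s\vee s']}f .
\]
Let $\mathscr{T}_f$ be the quotient metric space, with the image of Lebesgue measure. The Brownian tree $\mathscr{T}_e$ is obtained from the standard Brownian excursion $e$.

The distance $d_{\mathrm{GHP}}$ between two compact metric probability spaces is the infimum of all $r$ for which some correspondence of distortion at most $2r$ has mass at least $1-r$ under some coupling of the measures~\cite[Prop.~6]{M09}. Hence, if a measurable surjection $\pi$ from $[0,1]$ onto such a space $(X,d,\mu)$ sends Lebesgue measure to $\mu$, then
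\begin{equation}\label{eq:ghp}
d_{\mathrm{GHP}}(X,\mathscr{T}_f)\le\tfrac12\sup_{s,s'}\bigl|d(\pi(s),\pi(s'))-d_f(s,s')\bigr|.
\end{equation}
In particular, $f\mapsto\mathscr{T}_f$ is continuous for the uniform norm.

\subsection{Random permutations}\label{sec:perm}

We use the following two facts.

\emph{Invariance principle}~\cite[Thm.~24.1]{B68}. For each $n$, take a list of $N=N(n)$ real numbers with sum $0$ and sum of squares $1$, whose largest absolute value tends to $0$. Put them in uniformly random order, and linearly interpolate their partial sums at the times $j/N$. The resulting process converges in distribution in $C[0,1]$ to the Brownian bridge.

\emph{Vervaat's theorem}~\cite{V79}. The Brownian bridge almost surely has a unique minimum. Cutting it there and concatenating the two pieces in the opposite order, starting from $0$, gives a standard Brownian excursion.

\section{Sampling procedures}

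\subsection{Decorated trees}

In this section and the following ones, all graphs are chordal with tree-width at most $t$. Repeated removal of simplicial vertices shows that a $k$-connected graph $G$ can be grown from a $k$-clique by adding vertices, each joined to a clique of between $k$ and $t$ earlier vertices. Therefore
\begin{equation}\label{eq:cliques}
|G|-k+1\le n_k(G)\le 2^t|G|.
\end{equation}

A \emph{clique-rooted graph} $R$ is a $k$-connected graph with a distinguished ordered $k$-clique, the \emph{root}, whose remaining vertices are labelled $1,\dots,\zeta(R)$. Let $\xi(R)$ be its number of $k$-cliques other than the root. We order the vertices by putting the root first and then following the labels. This orders the vertices of each clique, and orders the $k$-cliques lexicographically.

A \emph{block} is a clique-rooted graph that is $(k+1)$-connected. A \emph{decoration} is a clique-rooted graph formed by gluing a finite, possibly empty, set of blocks along their roots. The decomposition of~\cite{W85} and~\cite[Secs.~2.1--2.2]{CDNR} states that clique-rooted graphs are in bijection with the results of the following construction: take a decoration, glue a clique-rooted graph by its root onto each non-root $k$-clique, and distribute the labels among the parts, preserving the order within each part. Thus the series $Y(z)=\sum_R z^{\zeta(R)}/\zeta(R)!$ satisfies
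\begin{equation}\label{eq:gf}
Y(z)=\sum_{\text{decorations }A}\frac{z^{\zeta(A)}}{\zeta(A)!}\,Y(z)^{\xi(A)}.
\end{equation}

A \emph{decorated tree} $\tau$ is a finite plane tree in which each node $v$ carries a decoration $A_v$ and has $\xi(A_v)$ children. Gluing the root of the decoration at the $i$th child of $v$ onto the $i$th non-root $k$-clique of $A_v$, for all $v$ and $i$, yields a graph $G(\tau)$. Write $K_v$ for the root clique of $A_v$. These are precisely the $k$-cliques of $G(\tau)$. We say that $v$ \emph{owns} the vertices of $A_v$ outside $K_v$. Let $N=N(\tau)$ be the number of nodes, and put
\[
|\tau|=|G(\tau)|=k+\sum_v\zeta(A_v).
\]
By iterating the decomposition, every clique-rooted graph comes from a unique $\tau$, and each $\tau$ accounts for $(|\tau|-k)!/\prod_v\zeta(A_v)!$ of them.

\subsection{Sampling the unrooted graph}

Let $\rho$ be the radius of convergence of $Y$, and let $y=Y(\rho)$. The next proposition ensures that $0<\rho,y<\infty$. By~\eqref{eq:gf}, we may therefore define a random decoration $\mA$ by
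\[
\PP(\mA=A)=\rho^{\zeta(A)}y^{\xi(A)-1}/\zeta(A)!.
\]
Write $(\xi,\zeta)=(\xi(\mA),\zeta(\mA))$. Let $\mT$ be the Bienaym\'e--Galton--Watson tree whose nodes carry independent copies of $\mA$, and set
\[
Z_n=\sum_{|\tau|=n}\frac{\PP(\mT=\tau)}{N(\tau)}.
\]

\begin{proposition}\label{pro:input}
We have $0<\rho,y<\infty$ and $\ex[\xi]=1$, and $\ex[e^{\theta(\xi+\zeta)}]<\infty$ for some $\theta>0$. Moreover, $Z_n\ge cn^{-3}$ for all $n\ge k$.
\end{proposition}

The proof is in Appendix~\ref{app}. Since $\PP(\xi=0)>0$, the tree $\mT$ is almost surely finite, and the constants
\[
\sigma^2=\operatorname{Var}(\xi),\qquad m=\ex[\zeta]
\]
are positive and finite. Define a random decorated tree $\mT_n$ by
\begin{equation}\label{eq:Tn}
\PP(\mT_n=\tau)=\frac{\PP(\mT=\tau)}{Z_nN(\tau)},\qquad|\tau|=n.
\end{equation}
For every set $\mathcal{E}$ of decorated trees, Proposition~\ref{pro:input} gives
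\begin{equation}\label{eq:transfer}
\PP(\mT_n\in\mathcal{E})\le Cn^3\,\PP(\mT\in\mathcal{E},\,|\mT|=n).
\end{equation}

\begin{lemma}\label{le:exact}
Up to isomorphism, $G(\mT_n)$ is distributed like $\mG_{t,k,n}$.
\end{lemma}

\begin{proof}
Root $\mG_{t,k,n}$ at a uniform ordered $k$-clique, and relabel the other vertices by $1,\dots,n-k$, preserving their order. A given clique-rooted graph $R$ with $n$ vertices is obtained with probability proportional to $1/n_k(R)$. Hence a given tree $\tau$ with $|\tau|=n$ is obtained with probability proportional to $1/(N(\tau)\prod_v\zeta(A_v)!)$. This agrees with~\eqref{eq:Tn}, since $\PP(\mT=\tau)=\rho^{n-k}y^{-1}/\prod_v\zeta(A_v)!$.
\end{proof}

\subsection{Structural analysis}

List the nodes of a decorated tree in depth-first order as $v_1,\dots,v_N$, and abbreviate $A_i=A_{v_i}$, $\xi_i=\xi(A_i)$ and $\zeta_i=\zeta(A_i)$. The \emph{word} $(A_1,\dots,A_N)$ determines the tree. The word of $\mT$ is an initial segment of an infinite sequence $\mA_1,\mA_2,\dots$ of independent copies of $\mA$, and $|\mT|=n$ forces $N\le2^tn$ by~\eqref{eq:cliques}.

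Put $\Delta=1+\max_i(\xi_i+\zeta_i)$. This bounds the diameter of every decoration in the tree. A union bound and~\eqref{eq:transfer} yield
\begin{equation}\label{eq:Delta}
\PP(\Delta(\mT_n)\ge x)\le Cn^4e^{-cx},\qquad x>0.
\end{equation}

\begin{lemma}\label{le:lln}
Fix $q\ge1$ and a function $f$ such that $X=f(\mA_1,\dots,\mA_q)$ has finite moments of all orders. With probability $1-O(1/n)$, the word of $\mT_n$ satisfies
\[
\Bigl|\sum_{i=1}^jf(A_i,\dots,A_{i+q-1})-j\,\ex[X]\Bigr|\le n^{3/4}\qquad\text{for all }1\le j\le N-q+1.
\]
\end{lemma}

\begin{proof}
For the sequence $(\mA_i)$ and $j\le2^tn$, the centred sum splits into $q$ sums of independent centred terms. Its $20$th moment is therefore $O(n^{10})$. By Markov's inequality, the bound fails for some such $j$ with probability $O(n\cdot n^{10}/n^{15})=O(n^{-4})$. Now apply~\eqref{eq:transfer}.
\end{proof}

In particular, with probability $1-O(1/n)$ the tree $\mT_n$ satisfies, uniformly in $j\le N$,
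\begin{equation}\label{eq:lln}
\begin{gathered}
\zeta_1+\dots+\zeta_j=jm+O(n^{3/4}),\qquad N=n/m+O(n^{3/4}),\\
\sum_{i=1}^N(\xi_i-1)^2=\sigma^2N+O(n^{3/4}).
\end{gathered}
\end{equation}

\subsection{The size-biased chain}

Let $\tau$ be a decorated tree with root $o$, and let $d$ denote distance in $G(\tau)$. Write $\tau_v$ for the subtree of descendants of $v$, and $V_v$ for the set of vertices owned by these descendants. By construction,
\begin{equation}\label{eq:sep}
\text{every path from $V_v\cup K_v$ to the complement of $V_v$ meets $K_v$.}
\end{equation}
Also, gluing two graphs along a clique changes no distance within either of them. Let $D(u,v)$ be the minimal distance between a vertex of $K_u$ and a vertex of $K_v$. If $u$ is an ancestor of $w$ and $w$ is an ancestor of $v$, then~\eqref{eq:sep} and the fact that $K_w$ is a clique give
\begin{equation}\label{eq:add}
D(u,w)+D(w,v)\le D(u,v)\le D(u,w)+D(w,v)+1.
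\end{equation}
We attach two numbers to each node:
\[
D(v)=D(o,v),\qquad W(v)=\#\{\text{later siblings of ancestors of }v\}.
\]
The second is the \emph{\L{}ukasiewicz path}: $W(v_j)=\sum_{i<j}(\xi_i-1)$.

A \emph{link} is a pair $(A,i)$, where $A$ is a decoration and $1\le i\le\xi(A)$. Since $\ex[\xi]=1$, giving $(A,i)$ the mass $\PP(\mA=A)$ defines a probability distribution on links. Take independent links $(\hat{\mA}_j,I_j)_{j\ge1}$ with this law, and glue the root of $\hat{\mA}_{j+1}$ onto the $I_j$th non-root $k$-clique $C_j$ of $\hat{\mA}_j$. Let $C_0$ be the root of $\hat{\mA}_1$, and put
\[
D_\ell=d(C_0,C_\ell),\qquad W_\ell=\sum_{j=1}^\ell\bigl(\xi(\hat{\mA}_j)-I_j\bigr).
\]
The path from $o$ to a node of height $\ell$ is described by $\ell$ links, and these determine $D$ and $W$ at that node. The probability that $\mT$ has a node described by a given sequence of links is the product of their masses. Hence, for any function $g\ge0$,
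\begin{equation}\label{eq:spine}
\ex\Bigl[\sum_{v\in\mT\text{ of height }\ell}g(D(v),W(v))\Bigr]=\ex[g(D_\ell,W_\ell)].
\end{equation}
By~\eqref{eq:add},
\begin{equation}\label{eq:subadd}
D_a+D'\le D_{a+b}\le D_a+D'+1,\qquad W_{a+b}=W_a+W',
\end{equation}
where $(D',W')$ is a copy of $(D_b,W_b)$ that is independent of the first $a$ links. Each $D_\ell$ and $W_\ell$ has finite exponential moments near zero, by Proposition~\ref{pro:input}.

With positive probability, the first $k$ links are $(k+1)$-cliques that discard the vertices of $C_0$ one after another, and then $D_k\ge1$. So~\eqref{eq:subadd} shows that $D_\ell\to\infty$ almost surely. Together with Fekete's lemma, it also gives
\begin{equation}\label{eq:delta}
\delta:=\lim_{\ell\to\infty}\frac{\ex[D_\ell]}{\ell}\in(0,\infty),\qquad\text{while}\qquad
\frac{\ex[W_\ell]}{\ell}=\ex\binom{\xi}{2}=\frac{\sigma^2}{2}.
\end{equation}

\section{Proof of the local limit}\label{sec:local}

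\begin{proof}[Proof of Theorem~\ref{te:local}]
Fix $r\ge0$. Let $x$ be a vertex of $G(\tau)$ owned by a node $u$. By~\eqref{eq:sep}, the distance $d(x,K_v)$ does not decrease as $v$ runs from $u$ to the root. We say that $x$ is \emph{sealed} at the first node $v$ on this path with $d(x,K_v)>r$, if there is one. Whether $x$ is sealed at $v$ depends only on $\tau_v$, and if it is, then $U_r(G(\tau),x)=U_r(G(\tau_v),x)$. Let $g_H(\tau)$ count the vertices sealed at the root of $\tau$ whose $r$-ball is $H$, and put $p_H=\ex[g_H(\mT)]/m$.

We claim that $\sum_Hp_H=1$. Let $b_\ell$ be the expected number of vertices $x$ of $G(\mT)$ that are owned by a node of height $\ell$ and satisfy $d(x,K_o)>r$. Set $b_{-1}=0$. Such a vertex is sealed at $o$ unless $\ell\ge1$ and $d(x,K_v)>r$ already holds at the ancestor $v$ of height one. Since $\ex[\xi]=1$, the expected number of these exceptions is $b_{\ell-1}$. Thus
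\[
m\sum_Hp_H=\sum_{\ell\ge0}(b_\ell-b_{\ell-1})=\lim_{\ell\to\infty}b_\ell.
\]
A vertex $x$ owned by $u$ has $d(x,K_o)\ge D(u)$, so~\eqref{eq:spine} gives $m\,\PP(D_\ell>r)\le b_\ell\le m$. As $D_\ell\to\infty$, the claim follows.

For a fixed $\tau$, the nodes $v$ with $(\mT_n)_v=\tau$ correspond to the occurrences of the word of $\tau$ as a consecutive subword of the word of $\mT_n$. By Lemma~\ref{le:lln} and~\eqref{eq:lln}, there are $n\PP(\mT=\tau)/m+o_p(n)$ of them. The number of vertices of $G(\mT_n)$ with $r$-ball $H$ is at least $\sum_vg_H((\mT_n)_v)$. Keeping finitely many $\tau$ in this sum, we see that for each $\varepsilon>0$ the proportion of such vertices exceeds $p_H-\varepsilon$ with probability tending to one. Both the proportions and the $p_H$ sum to one over $H$. Hence each proportion converges in probability to $p_H$.

The laws $(p_H)_H$ for $r=0,1,\dots$ are limits of consistent laws, so they are consistent. By Kolmogorov's extension theorem, they are the laws of the balls of a random locally finite rooted graph $\hat{\mG}_{t,k}$. Its $r$-ball is chordal and has more than $r$ vertices, because this holds in $\mG_{t,k,n}$ for $n>r$. Thus $\hat{\mG}_{t,k}$ is chordal and infinite. Lemma~\ref{le:exact} completes the proof.
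\end{proof}

\section{Proof of the scaling limit}

\subsection{Scaling limit of the \L{}ukasiewicz path}

Let $e_n\in C[0,1]$ be the piecewise linear function associated with $\mT_n$ by
\[
e_n(j/N)=\frac{1}{\sigma\sqrt N}\sum_{i=1}^j(\xi_i-1),\qquad 0\le j\le N.
\]
Thus $W(v_j)=\sigma\sqrt N\,e_n((j-1)/N)$.

\begin{lemma}\label{le:path}
We have $e_n\convd e$ in $C[0,1]$.
\end{lemma}

\begin{proof}
Rotate the word of $\mT_n$ cyclically by a uniform amount. By the cycle lemma, every word of decorations with $\sum_i(\xi_i-1)=-1$ has exactly one rotation that is the word of a tree. This rotation starts just after the first minimum of the partial sums. By~\eqref{eq:Tn}, the rotated word therefore equals a given word $(A_1,\dots,A_N)$ with $\sum_i(\xi_i-1)=-1$ and $\sum_i\zeta_i=n-k$ with probability
\[
\frac{1}{Z_nN^2}\prod_{i=1}^N\PP(\mA=A_i).
\]
This expression is symmetric. So, given the multiset of its letters, the rotated word is in uniformly random order.

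Let $a_1,\dots,a_N$ be the numbers $\xi_i-1+1/N$ in this rotated order, and put $Q=\sum_ia_i^2$. The $a_i$ sum to zero. By~\eqref{eq:lln} and~\eqref{eq:Delta}, we have $Q/N\convp\sigma^2$ and $\max_i|a_i|/\sqrt N\convp0$. Every subsequence has a further subsequence along which these limits hold almost surely, so we may apply the invariance principle conditionally on the multiset. Dropping the terms $1/N$ changes each partial sum by at most one. Hence the interpolated partial sums of the rotated steps $\xi_i-1$, divided by $\sigma\sqrt N$, converge in distribution to the Brownian bridge.

The function $e_n$ is obtained from this path by cutting at the first minimum and exchanging the two pieces. That operation is continuous at every path with a unique minimum, so Vervaat's theorem gives the result.
\end{proof}

\subsection{Comparison of the metrics}

Set $\gamma=2\delta/\sigma^2$. For $\varepsilon>0$ and a decorated tree $\tau$, put
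\[
M_\varepsilon(\tau)=\max_{v\in\tau}\bigl(|D(v)-\gamma W(v)|-\varepsilon W(v)\bigr).
\]

\begin{lemma}\label{le:compare}
For each $\varepsilon>0$ there are $C_\varepsilon,\theta>0$ such that
\[
\PP(M_\varepsilon(\mT_n)\ge x)\le C_\varepsilon n^3e^{-\theta x}\qquad\text{for all $n\ge k$ and $x>0$.}
\]
\end{lemma}

\begin{proof}
Let $(F_\ell)_{\ell\ge0}$ be either of the two sequences
\[
D_\ell+1-(\gamma+\varepsilon)W_\ell,\qquad(\gamma-\varepsilon)W_\ell-D_\ell,
\]
and write $\varphi_\ell(\theta)=\ex[e^{\theta F_\ell}]$. In both cases,~\eqref{eq:subadd} gives $\varphi_{a+b}(\theta)\le\varphi_a(\theta)\varphi_b(\theta)$ for $\theta>0$, and~\eqref{eq:delta} gives $\ex[F_\ell]/\ell\to-\varepsilon\sigma^2/2$.

Fix $L\ge1$ with $\ex[F_L]<0$. Then $\varphi_L(0)=1$ and $\varphi_L'(0)<0$. So for all small $\theta>0$ we have $\varphi_L(\theta)<1$, and $\varphi_\ell(\theta)<\infty$ for $\ell<L$. It follows that
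\[
\sum_{\ell\ge0}\varphi_\ell(\theta)\le\frac{1}{1-\varphi_L(\theta)}\sum_{\ell<L}\varphi_\ell(\theta)<\infty.
\]
Choose one $\theta$ that works for both sequences. Since $|D_\ell-\gamma W_\ell|-\varepsilon W_\ell$ is at most the larger of the two,~\eqref{eq:spine} yields
\[
\ex\bigl[e^{\theta M_\varepsilon(\mT)}\bigr]\le\sum_{\ell\ge0}\ex\bigl[e^{\theta(|D_\ell-\gamma W_\ell|-\varepsilon W_\ell)}\bigr]<\infty.
\]
Markov's inequality and~\eqref{eq:transfer} finish the proof.
\end{proof}

The passage to arbitrary pairs of vertices is deterministic.

\begin{lemma}\label{le:pairs}
In any decorated tree, let $i\le j$, and let $x$ and $x'$ be vertices of the decorations $A_i$ and $A_j$, respectively. Then
\[
\Bigl|d(x,x')-\gamma\Bigl(W(v_i)+W(v_j)-2\min_{i\le l\le j}W(v_l)\Bigr)\Bigr|\le4\max_v|D(v)-\gamma W(v)|+C\Delta.
\]
\end{lemma}

\begin{proof}
Let $w$ be the last common ancestor of $v_i$ and $v_j$. Every path from $x$ to $x'$ meets $A_w$. This is clear if $w=v_i$, and otherwise it follows from~\eqref{eq:sep}, applied to the child of $w$ that is an ancestor of $v_i$. All decorations have diameter at most $\Delta$. Using~\eqref{eq:add}, we obtain
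\begin{align*}
d(x,x')&=D(w,v_i)+D(w,v_j)+O(\Delta)\\
&=D(v_i)+D(v_j)-2D(w)+O(\Delta).
\end{align*}
The nodes $v_i,\dots,v_j$ all descend from $w$, and at least one of them is $w$ or a child of $w$. Hence $W(w)\le\min_{i\le l\le j}W(v_l)\le W(w)+\Delta$. Replacing $D$ by $\gamma W$ gives the claim.
\end{proof}

We now prove the main theorem, with
\[
\kappa_{t,k}=\frac{\sqrt m}{\gamma\sigma}=\frac{\sigma\sqrt m}{2\delta}.
\]

\begin{proof}[Proof of Theorem~\ref{te:scaling}]
By Lemma~\ref{le:exact} we may work with $G(\mT_n)$. Lemma~\ref{le:path} gives $\max_vW(v)=O_p(\sqrt n)$. For every $\varepsilon>0$, Lemma~\ref{le:compare} gives
\[
\max_v|D(v)-\gamma W(v)|\le\varepsilon\max_vW(v)+O_p(\log n).
\]
So the left-hand side is $o_p(\sqrt n)$. By~\eqref{eq:Delta}, the error in Lemma~\ref{le:pairs} is therefore $o_p(\sqrt n)$.

Assign each vertex to the node that owns it, and assign the $k$ vertices of the root clique to $v_1$. List the vertices as $x_1,\dots,x_n$ following the depth-first order of these nodes. For $s\in[0,1]$, let $\pi(s)=x_p$ with $p=\max(1,\lceil sn\rceil)$. The map $\pi$ is onto and sends Lebesgue measure to the uniform measure. If $x_p$ is assigned to $v_j$, put $\psi(s)=(j-1)/N$. Since
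\[
\zeta_1+\dots+\zeta_{j-1}<p\le k+\zeta_1+\dots+\zeta_j,
\]
the estimates~\eqref{eq:lln} give $\sup_s|\psi(s)-s|\convp0$. By Lemma~\ref{le:pairs}, uniformly in $s$ and $s'$,
\begin{align*}
\kappa_{t,k}n^{-1/2}d(\pi(s),\pi(s'))&=\sqrt{mN/n}\;d_{e_n}(\psi(s),\psi(s'))+o_p(1)\\
&=d_{e_n}(s,s')+o_p(1).
\end{align*}
The last step uses $mN/n\convp1$ and the tightness of $(e_n)$ in $C[0,1]$. By~\eqref{eq:ghp}, the distance between the rescaled graph and $\mathscr{T}_{e_n}$ tends to zero in probability. Finally, $\mathscr{T}_{e_n}\convd\mathscr{T}_e$ by Lemma~\ref{le:path} and the continuity of $f\mapsto\mathscr{T}_f$.
\end{proof}

The same two lemmas reduce the tail bound for the diameter to a maximal inequality for the walk. We prove it with the usual martingale for sampling without replacement~\cite{S74}.

\begin{proof}[Proof of Theorem~\ref{te:tail}]
Put $W^*=\max_vW(v)$. By Lemma~\ref{le:pairs},
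\[
\operatorname{diam}G(\mT_n)\le C(W^*+M_1+\Delta).
\]
The diameter is less than $n$ and we may enlarge the constants. So it suffices to bound the tail of each of the three terms by $Ce^{-cx^2/n}$, for $n>k$ and $\sqrt n\le x\le n$. For $M_1$ and $\Delta$ this follows from Lemma~\ref{le:compare} and~\eqref{eq:Delta}, because $n^4e^{-cx}\le x^8e^{-cx}\le Ce^{-cx^2/(2n)}$.

For $W^*$ we combine two bounds. First, $\ex[e^{\lambda(\xi-1)}]\le e^{C\lambda^2}$ for small $\lambda>0$. Apply Doob's inequality to the first $2^tn$ steps of the unconditioned walk, with $\lambda$ a small multiple of $x/n$. By~\eqref{eq:transfer},
\begin{equation}\label{eq:crude}
\PP(W^*\ge x)\le Cn^3e^{-cx^2/n}.
\end{equation}

Second, condition on the multiset of letters as in Lemma~\ref{le:path}, and write $S_j=a_1+\dots+a_j$. Then $W^*\le2\max_j|S_j|$. Let $h=\lfloor N/2\rfloor$ and $X=\sum_{i\le h}(a_i-a_{h+i})$. Swapping $a_i$ with $a_{h+i}$ preserves the law, so the terms of $X$ have independent uniform signs and $\ex[e^{\lambda X}]\le e^{\lambda^2Q}$ for all real $\lambda$. Moreover,
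\[
\ex[X\mid a_1,\dots,a_j]=\frac{N}{N-j}\,S_j,\qquad j\le h.
\]
Doob's inequality gives $\PP(\max_{j\le h}|S_j|\ge x/2)\le2e^{-x^2/(16Q)}$. Reversing the order of the $a_i$ covers $j>h$. By~\eqref{eq:lln}, we have $Q\le Cn$ with probability $1-O(1/n)$. Hence, without conditioning,
\begin{equation}\label{eq:fine}
\PP(W^*\ge x)\le Ce^{-cx^2/n}+C/n.
\end{equation}

Take the same $c$ in both bounds and put $\beta=e^{-cx^2/n}$. Using~\eqref{eq:crude} if $\beta<n^{-4}$ and~\eqref{eq:fine} otherwise, we get $\PP(W^*\ge x)\le C\beta^{1/4}$.
\end{proof}

\appendix

\section{Enumerative estimates}\label{app}

Here we prove Proposition~\ref{pro:input}. Its first part is the subcriticality established in~\cite{CDNR}; see also~\cite[Sec.~3]{CS}. The asymptotic formula of~\cite{CDNR} shows that the true order of $Z_n$ is $n^{-5/2}$.

We use a downward induction on $k$, for which we need to weight cliques of all sizes. For $\bx\in(0,\infty)^t$, let $w_\bx(G)=\prod_{j=1}^tx_j^{n_j(G)}/|G|!$. For a clique-rooted graph $R$, define $w_\bx(R)$ in the same way, but ignore the cliques contained in the root and divide by $\zeta(R)!$. Up to a constant factor, rooting multiplies the total weight of an isomorphism class by its number of $k$-cliques. By~\eqref{eq:cliques}, that number is of order $|G|$.

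Suppose that $y_\bx=\sum_Rw_\bx(R)$ is finite. Let $\bx'$ be $\bx$ with $x_k$ replaced by $x_ky_\bx$. The decomposition gives
\[
y_\bx=\sum_{\text{decorations }A}w_{\bx'}(A)=\exp\Bigl(\sum_{\text{blocks }B}w_{\bx'}(B)\Bigr).
\]
So $w_{\bx'}(A)/y_\bx$ is the law of a random decoration, formed from a Poisson collection of blocks with intensity $w_{\bx'}$. We again denote its parameters by $(\xi,\zeta)$. The associated random tree produces each clique-rooted graph $R$, after uniform labelling, with probability $w_\bx(R)/y_\bx$. These probabilities sum to one, so the tree is almost surely finite. Therefore
\begin{equation}\label{eq:mean}
\ex[\xi]=\sum_B\xi(B)\,w_{\bx'}(B)\le1.
\end{equation}

\begin{lemma}\label{le:exp}
Let $1\le k\le t$ and $y_\bx<\infty$. Then $\ex[e^{\theta(\xi+\zeta)}]<\infty$ for some $\theta>0$. If in addition $\ex[\xi]<1$, then $\sum_Re^{\eta|R|}w_\bx(R)<\infty$ for some $\eta>0$.
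\end{lemma}

\begin{proof}
For each $k$, the second assertion follows from the first. Indeed, the number $N$ of nodes satisfies $\PP(N>j)\le\PP(\xi_1+\dots+\xi_j\ge j)$ for independent copies $\xi_i$ of $\xi$. This decays exponentially if $\ex[\xi]<1$, and $|R|<N+k$ by~\eqref{eq:cliques}.

Since $(\xi,\zeta)$ is compound Poisson and $\xi(B)+\zeta(B)=O(|B|)$, the first assertion follows once
\begin{equation}\label{eq:blocks}
\sum_Be^{\eta|B|}w_{\bx'}(B)<\infty\qquad\text{for some }\eta>0.
\end{equation}
For $k=t$ this is trivial, as the only block is the $(t+1)$-clique. Let $k<t$, and assume the lemma for $k+1$. By~\eqref{eq:mean} and~\eqref{eq:cliques}, the sum of $|G|^2w_{\bx'}(G)$ over all $(k+1)$-connected graphs $G$ is finite. Hence the above construction applies to $k+1$ and $\bx'$, and its tree has a finite expected number of nodes. Its offspring mean is thus less than one. The second assertion for $k+1$ now gives an exponential moment for the size of $(k+1)$-connected graphs under $w_{\bx'}$. Decreasing $\eta$ yields~\eqref{eq:blocks}.
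\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:input}]
A graph on $n>t$ vertices with tree-width at most $t$ is a spanning subgraph of a $t$-tree. There are $\binom nt(t(n-t)+1)^{n-t-2}\le C^nn!$ such $t$-trees~\cite{BP}, each with at most $tn$ edges. Hence $\rho>0$.

Take $\bx=(z,1,\dots,1)$ with $0<z<\rho$, so that $y_\bx=Y(z)$. The term of the $(k+1)$-clique in~\eqref{eq:mean} gives $kzY(z)^k\le1$. As $Y(z)\ge1$, it follows that $\rho<\infty$ and $y=Y(\rho)<\infty$. Now apply Lemma~\ref{le:exp} with $z=\rho$. It gives the exponential moment. It also excludes $\ex[\xi]<1$, since $Y$ diverges beyond $\rho$. By~\eqref{eq:mean}, $\ex[\xi]=1$.

It remains to bound $Z_n$. Let $(\xi_i,\zeta_i)$ be independent copies of $(\xi,\zeta)$. By the cycle lemma, for every $N\ge1$,
\[
Z_n\ge N^{-2}\,\PP\Bigl(\sum_{i=1}^N(\xi_i,\zeta_i)=(N-1,n-k)\Bigr).
\]
The support of $(\xi,\zeta)$ contains $(0,0)$ and $(k,1)$. Let $\Lambda$ be the lattice it generates, and let $r\in\{1,2\}$ be the rank of $\Lambda$. If $r=1$, then $\xi=k\zeta$ and $m=1/k$, and we take $N=k(n-k)+1$. If $r=2$, then $(q,0)\in\Lambda$ for some $q\ge1$, and we take $N\equiv k(n-k)+1\pmod q$ with $|N-n/m|\le q$. In both cases, the point $(N-1,n-k)$ lies in $\Lambda$, at bounded distance from the mean $(N,Nm)$.

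For a square-integrable step distribution whose support contains $0$ and generates $\Lambda$, the local limit theorem~\cite[\S22]{BR} says that the probability of such a point after $N$ steps is asymptotic to a positive constant times $N^{-r/2}$. Hence $Z_n\ge cn^{-3}$ for large $n$. Since $Z_n>0$ for all $n\ge k$, the proof is complete.
\end{proof}

\end{document}
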